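\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\bdd}{bdd}
\DeclareMathOperator{\dcl}{dcl}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\trdeg}{trdeg}
\newcommand{\ind}{\mathrel{\perp\!\!\!\perp}}
\newcommand{\fF}{\mathfrak F}

\begin{document}

\title[A Stabilizer Theorem with an error term]{Schlichting's Theorem for forking, and a Stabilizer Theorem with an error term}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a symmetric set of finite rank $r$ in a group in a simple theory, and suppose that $X^2$ has rank at most $r+k$. Then $X$ is covered by a family of rank $O(k^{3/2})$ of cosets of a subgroup of rank at most $r+O(k)$. The constants are absolute, so the result is uniform over all algebraic groups, in every characteristic, and over all groups of finite Morley rank. The proof starts from a version of Schlichting's Theorem in which canonical bases replace intersections.
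\end{abstract}

\maketitle

\section*{Introduction}

By a theorem of Schlichting \cite{sch}, in the form given to it by Bergman and Lenstra \cite{bl}, an invariant family of uniformly commensurable subgroups stays close to a single invariant subgroup. Analogues are known for sets and vector spaces \cite{wa98}, for approximate subgroups \cite{zou}, and for type-definable families in metric structures \cite{bw}. The Stabilizer Theorem goes back to Zilber in the stable case (see \cite{zie}), and was extended to pseudofinite fields and simple theories in \cite{hp,wa00}. For sets of finite rank, it says that if $X^{-1}X$ has the same rank as $X$, then $X$ is covered by boundedly many cosets of a subgroup of that rank. Hrushovski \cite{hr12} replaced the rank by an arbitrary S1 ideal. In \cite{bw}, Ben Yaacov and Wagner ask how the two theorems are related, and whether the methods behind the first can extend the second.

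We answer these questions for ranks in simple theories. Both theorems have versions which follow from one argument about Morley sequences, and this argument survives when the ranks are only approximately equal. If $\SU(X^{-1}X)\le\SU(X)+k$, it yields a subgroup $H$ of rank at most $\SU(X)+k$, defined over the bounded closure of the parameters of $X$, such that the cosets of $H$ meeting $X$ form a family of rank at most $k(k+3)/2$ (Corollary~\ref{cor:sets}). If $X$ is symmetric and additional parameters are allowed, the quadratic bound drops to $100\,k^{3/2}$ (Theorem~\ref{thm:main}). Neither bound depends on the theory, the group, or the rank of $X$.

For $k>0$ the set $X^{-1}X$ is infinitely larger than $X$, so $X$ is not an approximate subgroup, and the theorems of \cite{hr12,hr20,bgt} do not apply. Over a field with $q$ elements, our hypothesis corresponds to a doubling constant $K=q^k$ with $q$ tending to infinity. In that regime only bounds polynomial in $K$ carry information, so even the quasi-polynomial bounds of the recent effective theory of approximate groups \cite{jt,qs} give nothing. Polynomial bounds are known in abelian groups of bounded exponent, by the proof of Marton's conjecture due to Gowers, Green, Manners and Tao \cite{ggmt,ggmt2}. They are also known in finite simple groups of Lie type \cite{bgt11,ps}, but with exponents depending on the Lie rank. For arbitrary groups of finite rank, a transcription of Sanders' argument \cite{san} appears to give a bound exponential in $k$, and we know of no earlier polynomial one.

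Several ingredients are borrowed. Refining an object until a rank stabilizes is the method of \cite{bl,wa98}. The use of independent samples recalls Croot and Sisask \cite{cs}, and conditioning on a difference of two samples is the basic move of the entropy arguments in \cite{tao,ggmt}. Theorem~\ref{thm:type} extracts common information in the sense of G\'acs and K\"orner \cite{gk}. It may be compared with Hrushovski's theorem on approximate equivalence relations \cite{hr24}, where the doubling is finite.

Section~\ref{sec:ck} contains the two versions of Schlichting's Theorem, and Sections~\ref{sec:stab} and~\ref{sec:sub} treat groups. The last section gives consequences for subfields, for rational fibrations, and for matrix groups over finite fields.

\section{Close-knit families and types}\label{sec:ck}

Throughout, we work with hyperimaginaries in the monster model of a simple theory, and $\Cb(a/B)$ is the canonical base of the Lascar strong type of $a$ over $B$. We use the basic calculus of independence, the Independence Theorem, and the following facts, all of which can be found in \cite{wa00}.
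\begin{itemize}
\item We have $\Cb(a/B)\in\bdd(B)$. If $A\subseteq\bdd(B)$, then $a\ind_AB$ if and only if $\Cb(a/B)\in\bdd(A)$, and in that case $\Cb(a/B)=\Cb(a/A)$.
\item If $a\ind_Cb$, then $\bdd(Ca)\cap\bdd(Cb)=\bdd(C)$.
\item We have $\SU(ab/C)=\SU(a/Cb)+\SU(b/C)$ as soon as one side is finite. If $\SU(a/C)$ is finite, then $a\ind_Cb$ if and only if $\SU(a/Cb)=\SU(a/C)$.
\end{itemize}

Two boundedly closed sets may have small rank over one another and still have trivial intersection. The argument of Bergman and Lenstra nevertheless goes through if one uses canonical bases instead.

\begin{thm}\label{thm:family}
Let $\fF$ be a non-empty family of sets such that $\SU(F/F')\le k<\omega$ for all $F,F'\in\fF$. Then there is a boundedly closed set $N$, invariant under every automorphism which permutes $\fF$, such that $\SU(F/N)\le2k$ and $\SU(N/F)$ is finite and bounded independently of $F\in\fF$.
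\end{thm}

\begin{proof}
We identify a finite non-empty $s\subseteq\fF$ with its union. Let $j\le k$ be the least value of $\max_{F\in\fF}\SU(F/s)$. Following \cite{wa98,bw}, call $s$ \emph{strong} if it attains this value. For strong $s$ put
\[
A(s)=\{F\in\fF:\SU(F/s)=j\},\qquad n(s)=\bdd\bigl(\Cb(F/s):F\in A(s)\bigr)\subseteq\bdd(s).
\]
Any finite $t\supseteq s$ is again strong. If $F\in A(t)$, then $F\in A(s)$ and $F\ind_st$, so $\Cb(F/t)=\Cb(F/s)$. Hence $n(t)\subseteq n(s)$.

Fix a strong $s_0$. For $t\supseteq s_0$ and $F\in A(t)$ we have
\[
\SU(s_0/n(t))\le\SU(F/n(t))+\SU(s_0/F)\le j+k|s_0|.
\]
Choose $t\supseteq s_0$ making the left side maximal, and put $N=n(t)$. If $t'\supseteq t$, then $n(t')\subseteq N\subseteq\bdd(s_0)$. Additivity gives $\SU(N/n(t'))=0$, so $n(t')=N$. Thus $N=n(s\cup t)\subseteq n(s)$ for every strong $s$. So $N$ is the least of the sets $n(s)$, and is therefore invariant.

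Finally, let $F\in A(t)$ and $F'\in\fF$. Then $\SU(F'/N)\le\SU(F'/F)+\SU(F/N)\le2k$ and $\SU(N/F')\le k|s_0|$.
\end{proof}

This proof gives no control on $|s_0|$, because it waits until the rank has stabilized for good. For a family given by a type, it is enough to wait until the rank repeats once. The reason is the next lemma, in which $x_{\ne i}$ denotes the tuple $x_0,\dots,x_m$ with $x_i$ omitted.

\begin{lem}\label{lem:omit}
If $x_0,\dots,x_m$ are independent over $C$, then $\bigcap_{i\le m}\bdd(Cx_{\ne i})=\bdd(C)$.
\end{lem}

\begin{proof}
For sets of indices $I$ and $J$, the subtuples $x_I$ and $x_J$ are independent over $Cx_{I\cap J}$. So $\bdd(Cx_I)\cap\bdd(Cx_J)=\bdd(Cx_{I\cap J})$, and we conclude by induction.
\end{proof}

\begin{dfn}
We say that $v$ is \emph{$k$-close-knit over $u$} if $\SU(v'/v)\le\SU(v/u)+k<\omega$ whenever $v'\ind_uv$ and $v'$ has the same Lascar strong type as $v$ over $u$.
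\end{dfn}

One may think of $v$ as a noisy observation of $u$. The condition says that a second observation adds at most $k$ to what the first one reveals about $u$. The theorem below says that what is revealed is then close to a function of $u$ alone.

\begin{thm}\label{thm:type}
If $v$ is $k$-close-knit over $u$, then there is $e\in\bdd(u)$ with
\[
\SU(v/e)\le\SU(v/u)+k\qquad\text{and}\qquad\SU(e/v)\le k(k+1)/2 .
\]
\end{thm}

\begin{proof}
Let $r=\SU(v/u)$, and let $(v_i:i<\omega)$ be a Morley sequence over $\bdd(u)$ with $v_0=v$. For $j\ge1$ put $\rho_j=\SU(v_j/v_0\dots v_{j-1})-r$. By indiscernibility, $k\ge\rho_1\ge\rho_2\ge\dots\ge0$. Let $m\ge1$ be least with $\rho_m=\rho_{m+1}$. Then $\rho_1>\dots>\rho_m$, so $\rho_1+\dots+\rho_m\le k(k+1)/2$.

Put $e=\Cb(v_{m+1}/v_0\dots v_m)$. For each $i\le m$, indiscernibility gives
\[
\SU(v_{m+1}/v_{\ne i})=r+\rho_m=\SU(v_{m+1}/v_0\dots v_m),
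\]
whence $e\in\bdd(v_{\ne i})$. By Lemma~\ref{lem:omit}, $e\in\bdd(u)$. All the $v_i$ therefore have the same type over $e$, and $\SU(v/e)=r+\rho_m\le r+k$. Moreover
\[
\SU(e/v_0)=\SU(v_1\dots v_m/v_0)-\SU(v_1\dots v_m/v_0e)\le\sum_{j=1}^m(r+\rho_j)-mr .\qedhere
\]
\end{proof}

\section{Stabilizers}\label{sec:stab}

Let $G$ be a group which is piecewise hyperdefinable over $\emptyset$. By this we mean that $G$ is a directed union of hyperdefinable sets, on each of which multiplication and inversion are hyperdefinable with values in another one. Besides hyperdefinable groups, this covers for instance the Cremona groups, filtered by degree. If $X$ is hyperdefinable over $B$, then $\SU(X)$ is the supremum of $\SU(x/B)$ for $x\in X$. Cosets of hyperdefinable subgroups are treated as hyperimaginary elements.

The guiding example for Theorem~\ref{thm:type} is $v=ua$, where $u$ is generic in $G$ and $a$ is independent of $u$. One then expects $e$ to be a coset $uH$. As $G$ need not have generic types, we run the argument without $u$, keeping only the quotients $v_i^{-1}v_j$. We also let $a$ carry a label $b$, so as to treat families at the same time. The group acts on labelled elements by $h(b,c)=(b,hc)$.

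The first lemma is the usual construction of a stabilizer \cite[Chapter 4]{wa00}. We include the proof because of the labels.

\begin{lem}\label{lem:stab}
Let $q$ be the Lascar strong type of a pair $(b,c)$, with $c\in G$ and $\SU(c/b)=n<\omega$. Put
\[
\St(q)=\{h\in G:\text{there is }z\models q\text{ with }z\ind h\text{ and }hz\models q\}.
\]
Then $\St(q)$ generates a subgroup of rank at most $n$ which is hyperdefinable over $\bdd(\emptyset)$.
\end{lem}

\begin{proof}
Write $S=\St(q)$. It lies in a piece of $G$. It is hyperdefinable over $\bdd(\emptyset)$, because independence from a realization of a fixed complete type is a type-definable condition.

Suppose that $z=(b,c)$ and $hz$ both realize $q$, and that $h\in\dcl(C)$. Then $z\ind C$ if and only if $hz\ind C$, since each says that $b\ind C$ and $\SU(c/bC)=n$. In particular $S=S^{-1}$. If $z$ witnesses $h\in S$, then $\SU(h)=\SU(hc/bc)\le n$.

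Let $h,h'\in S$ be independent. By the Independence Theorem there is $z\models q$ with $z\ind hh'$ such that $h^{-1}z$ and $h'z$ realize $q$. Then $h^{-1}z\ind hh'$ by the previous paragraph, so $h'h\in S$.

Now let $g=g_1\cdots g_l$ with $g_i\in S$. Take $x\in S$ of maximal rank, independent of $\bar g=(g_1,\dots,g_l)$. Inductively, $xg_1\cdots g_i$ lies in $S$ and has rank $\SU(x)$ over $\bar g$, so it is independent of $\bar g$. Thus $g=x^{-1}(xg)\in S^2$, and $\SU(g)=\SU(xg/x)\le n$. So $S^2$ is the required group.
\end{proof}

Consider a Morley sequence $x_i=(b_i,a_i)$, $i<\omega$, with $a_i\in G$ and $\SU(a_i/b_i)=r<\omega$. Put
\[
\sigma_j=(b_0,\dots,b_j,\ a_0^{-1}a_1,\dots,a_0^{-1}a_j),\qquad
\rho_j=\SU(a_0^{-1}a_j/b_j\sigma_{j-1})-r\quad(j\ge1).
\]
As before, $\rho_1\ge\rho_2\ge\dots\ge0$ by indiscernibility and independence.

\begin{prp}\label{prp:plateau}
If $\rho_m=\rho_{m+1}$, then there is a subgroup $H$, hyperdefinable over $\bdd(\emptyset)$, with
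\[
\SU(H)\le r+\rho_m\qquad\text{and}\qquad\SU(Ha_0/b_0)\le\rho_1+\dots+\rho_m .
\]
\end{prp}

\begin{proof}
Write $\bar x=(x_0,\dots,x_m)$ and $\sigma=\sigma_m\in\dcl(\bar x)$. Choose $(b,c)$ with the same Lascar strong type over $\sigma$ as $(b_{m+1},a_0^{-1}a_{m+1})$, and independent of $\bar x$ over $\sigma$. Put $t=a_0c$ and $z=(b,t)$.

We first show that $z\ind\bar x$. Since $b\ind\sigma$, we have $b\ind\bar x$. Also
\[
\SU(t/b\bar x)=\SU(c/b\bar x)=\SU(c/b\sigma)=r+\rho_{m+1}.
\]
Fix $i\le m$, and let $l$ be the least index different from $i$. Let $\sigma^i$ consist of the $b_j$ and the $a_l^{-1}a_j$ for $j\le m$, $j\ne i$. It is definable both over $\sigma$ and over $x_{\ne i}$. As $a_l^{-1}t=(a_0^{-1}a_l)^{-1}c$, the tuples
\[
(\sigma^i,\,b,\,a_l^{-1}t)\qquad\text{and}\qquad(\sigma^i,\,b_{m+1},\,a_l^{-1}a_{m+1})
\]
have the same type. By indiscernibility,
\[
\SU(t/bx_{\ne i})\le\SU(a_l^{-1}t/b\sigma^i)=r+\rho_m=\SU(t/b\bar x).
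\]
So $\Cb(t/b\bar x)\in\bdd(bx_{\ne i})$ for all $i$. The $x_i$ are independent over $b$, so Lemma~\ref{lem:omit} gives $t\ind_b\bar x$. Thus $z\ind\bar x$, and $\SU(t/b)=r+\rho_m$.

Let $q$ be the Lascar strong type of $z$, and let $H$ be the group generated by $\St(q)$. By Lemma~\ref{lem:stab}, $\SU(H)\le r+\rho_m$.

Take $\bar x'$ with the same Lascar strong type as $\bar x$ over $(\sigma,b,c)$, and independent of $\bar x$ over this tuple. Then $\bar x$, $\bar x'$ and $(b,c)$ are independent over $\sigma$. Hence $z\ind_{\bar x}\bar x'$, and so $z\ind\bar x\bar x'$. For $h=a_0'a_0^{-1}$ we get $z\ind h$ and $hz=(b,a_0'c)\models q$. Thus $h\in H$, and
\[
Ha_0=Ha_0'\in\bdd(\bar x)\cap\bdd(\bar x')=\bdd(\sigma).
\]

Finally, $\bar x$ is interdefinable with $(\sigma,a_0)$. Computing its rank over $b_0\dots b_m$, we find
\[
(m+1)r\le\sum_{j=1}^m(r+\rho_j)+\SU(a_0/\sigma).
\]
Therefore $\SU(Ha_0/b_0)=r-\SU(a_0/b_0,Ha_0)\le r-\SU(a_0/\sigma)\le\rho_1+\dots+\rho_m$.
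\end{proof}

\begin{thm}\label{thm:stab}
Let $p$ be the Lascar strong type of $(b,a)$, where $a\in G$ and $\SU(a/b)=r<\omega$. Suppose that $\SU(a^{-1}a'/bb')\le r+k$ whenever $(b,a)$ and $(b',a')$ are independent realizations of $p$. Then there is a subgroup $H$, hyperdefinable over $\bdd(\emptyset)$, with
\[
\SU(H)\le r+k\qquad\text{and}\qquad\SU(Ha/b)\le k(k+1)/2 .
\]
\end{thm}

\begin{proof}
For a Morley sequence in $p$ we have $\rho_1\le k$. Apply Proposition~\ref{prp:plateau} to the least $m$ with $\rho_m=\rho_{m+1}$.
\end{proof}

With $k=0$ and no label, this is the classical Stabilizer Theorem in finite rank. When $a$ is generic in a subgroup named by $b$, it is a form of Schlichting's Theorem in which corank takes the place of index.

\begin{cor}\label{cor:subgroups}
Let $(H_b)$ be a hyperdefinable family of subgroups of finite rank $r$, where $b$ ranges over a Lascar strong type. Suppose that $\SU(H_b\cap H_{b'})\ge r-k$ for independent $b,b'$. Then there is a subgroup $H$, hyperdefinable over $\bdd(\emptyset)$, with $\SU(H)\le r+k$ and $\SU(H\cap H_b)\ge r-k(k+1)/2$ for all $b$.
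\end{cor}

\begin{proof}
Let $b,b'$ be independent, $a\in H_b$ and $a'\in H_{b'}$. Take $h\in H_b\cap H_{b'}$ of rank at least $r-k$ over $(b,b',a,a')$. Over $(b,b')$, the pair $(ha,ha')$ has rank at most $2r$. It determines $a^{-1}a'$, and has rank at least $r-k$ over it. So $\SU(a^{-1}a'/bb')\le r+k$.

Apply Theorem~\ref{thm:stab} to an $a\in H_b$ of rank $r$ over $b$. Let $a^*$ be an independent conjugate of $a$ over $\bdd(b,Ha)$. Then $a^*a^{-1}\in H\cap H_b$, and its rank over $(b,a)$ is $r-\SU(Ha/b)$.
\end{proof}

To pass from types to sets, we use the rank analogue of Ruzsa's covering lemma.

\begin{lem}\label{lem:cover}
Let $H$ be a subgroup hyperdefinable over $B$. Let $x,a\in G$ have finite rank and be independent over $B$, and suppose $Ha\in\bdd(B)$. Then $\SU(xH/B)\le\SU(x\cdot a/B)-\SU(a/B)$.
\end{lem}

\begin{proof}
The coset $xH=(x\cdot a)(Ha)^{-1}$ is bounded over $(B,x\cdot a)$, and $\SU(x\cdot a/B,xH)\ge\SU(x\cdot a/B,x)=\SU(a/B)$.
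\end{proof}

\begin{cor}\label{cor:sets}
Let $X\subseteq G$ be hyperdefinable over $\emptyset$, with $\SU(X)=r<\omega$ and $\SU(X^{-1}X)\le r+k$. Then there is a subgroup $H$, hyperdefinable over $\bdd(\emptyset)$, with $\SU(H)\le r+k$ and $\SU(Hx)\le k(k+3)/2$ for all $x\in X$.
\end{cor}

\begin{proof}
Apply Theorem~\ref{thm:stab}, with no label, to some $a\in X$ of rank $r$. Given $x\in X$, we may assume $a\ind x$. Lemma~\ref{lem:cover}, applied to $x^{-1}$ and $a$ over $\bdd(Ha)$, gives $\SU(x^{-1}H)\le k+\SU(Ha)$.
\end{proof}

\section{A subquadratic bound}\label{sec:sub}

The bound above is quadratic because we may need about $k$ samples, each costing about $k$. We shall now replace $a$ by a smoother element $t$, for which both the number of samples and their average cost are of order at most $k^{3/4}$.

\begin{thm}\label{thm:main}
Let $X=X^{-1}\subseteq G$ be hyperdefinable, with $\SU(X)=r<\omega$ and $\SU(X^2)\le r+k$. Then there is a subgroup $H$, hyperdefinable over some set $B$, such that
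\[
\SU(H)\le r+8k\qquad\text{and}\qquad\SU(xH/B)\le100\,k^{\kappa}\quad\text{for all }x\in X,
\]
where $\kappa=\log 9/\log(9/2)<3/2$.
\end{thm}

Fix $X$, $r$ and $k$ as in the theorem, and name the parameters of $X$. In this section juxtaposition of elements of $G$ always denotes their product.

\begin{dfn}
A \emph{smoothing pair over $B$} is a pair of elements $s\in X$ and $t\in G$ which have finite rank and are independent over $B$. Its \emph{defect} is $\delta=\SU(st/B)-\SU(t/B)$, its \emph{cost} is $c=r-\SU(s/B)$, and its \emph{size} is $\tau=\SU(t/B)$.
\end{dfn}

Both $\delta$ and $c$ are non-negative.

\begin{lem}\label{lem:step}
If there is a smoothing pair with invariants $(\delta,c,\tau)$, then over a larger set there is one with invariants
\[
\delta'\le\tfrac23\delta,\qquad c'\le2c+k,\qquad\tau'\le\tau+\delta .
\]
\end{lem}

\begin{proof}
We work over $B$ and omit it. Let $s_1=s$, and let $s_2$ be an independent conjugate of $s$ over $t$. Then $s_1,s_2,t$ are independent. Put $g=s_1s_2^{-1}\in X^2$. We have
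\[
\SU(s_1/g)=\SU(s_1,s_2)-\SU(g)\ge2(r-c)-(r+k)=r-(2c+k).
\]
So $(s_1,t)$ is a smoothing pair over $g$, of size $\tau$ and cost at most $2c+k$. Let $\varepsilon=\SU(s_1t/g)-\tau\le\delta$ be its defect. If $\varepsilon\le\frac23\delta$, we are done.

Otherwise, choose $t'$ with the same type as $s_1t$ over $g$, and independent of $s_1$ over $g$. Then $(s_1^{-1},t')$ is a smoothing pair over $g$, of size $\tau+\varepsilon$ and cost at most $2c+k$. To bound its defect, put $z=s_1^{-1}t'$. As $(s_1,s_2)$ is interdefinable with $(s_1,g)$,
\[
\SU(z/s_1,s_2)=\SU(t'/g)=\tau+\varepsilon .
\]
The element $s_1z=t'$ has the type of $s_1t$, and $s_2z=g^{-1}t'$ has the type of $g^{-1}s_1t=s_2t$. Hence
\[
\SU(z/s_1)\le\tau+\delta\qquad\text{and}\qquad\SU(z/s_2)\le\tau+\delta .
\]
Since $s_1\ind s_2$, additivity gives
\begin{align*}
\SU(z)-\SU(z/s_1)&=\SU(s_1)-\SU(s_1/z)\\
&\le\SU(s_1/s_2)-\SU(s_1/s_2,z)=\SU(z/s_2)-\SU(z/s_1,s_2).
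\end{align*}
Thus $\SU(z)\le\tau+2\delta-\varepsilon$. The defect of the new pair is $\SU(z/g)-(\tau+\varepsilon)\le2(\delta-\varepsilon)<\frac23\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Corollary~\ref{cor:sets} we may assume $k\ge1$. Let $n\ge0$ be least with $(9/2)^n\ge k$, and put $L=2^nk$ and $d=\lceil\sqrt L\,\rceil$. Then $L\le2k^\kappa$ and $d^2\le4L$. Also $2^n\le k$, so $d\le k$.

Two independent elements of rank $r$ in $X$ form a smoothing pair of defect at most $k$, cost $0$ and size $r$. After $n$ applications of Lemma~\ref{lem:step} we have a smoothing pair $(s,t)$ over some $B_0$ with
\[
\delta\le(2/3)^nk,\qquad c\le L-k,\qquad\tau\le r+3k .
\]
Since $\delta^2\le(4/9)^nk^2\le L$, we have $\delta\le d$. Moreover $\tau-\SU(s/B_0)\le3k+c\le3d^2$. We work over $B_0$ from now on.

Let $(t_i:i<\omega)$ be a Morley sequence over $s$ with $t_0=t$. As $t\ind s$, it is also a Morley sequence over $B_0$, and it is independent of $s$. Define $\sigma_j$ and $\rho_j$ for this sequence as in Section~\ref{sec:stab}, with no labels and with $\tau$ in place of $r$. Then $\SU(\sigma_m)=m\tau+\rho_1+\dots+\rho_m$.

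The tuple $(st_0,\dots,st_m)$ has rank at most $(m+1)(\tau+\delta)$. It determines $\sigma_m$, and has rank at least $\SU(s)$ over $\sigma_m$. So for every $m\ge1$,
\[
\rho_1+\dots+\rho_m\le\tau-\SU(s)+(m+1)\delta\le3d^2+(m+1)d .
\]
Taking $m=d$ gives $\rho_d\le5d$. The $\rho_j$ are non-increasing non-negative integers, so $\rho_m=\rho_{m+1}$ for some $m$ with $d\le m\le6d$. Proposition~\ref{prp:plateau} yields a subgroup $H_0$, hyperdefinable over $\bdd(B_0)$, with
\[
\SU(H_0)\le\tau+5d\le r+8k\qquad\text{and}\qquad\SU(H_0t)\le10d^2 .
\]

It remains to transfer this from $t$ to $X$. Let $B_1=\bdd(B_0,H_0t)$. Then $\SU(s/B_1)=r-c$, and Lemma~\ref{lem:cover} gives
\[
\SU(sH_0/B_1)\le(\tau+\delta)-(\tau-10d^2)=\delta+10d^2 .
\]
Let $B=\bdd(B_1,sH_0)$, so that $\SU(s/B)\ge r-c-\delta-10d^2$. The group $H=sH_0s^{-1}$ depends only on the coset $sH_0=Hs$. So it is hyperdefinable over $B$, and it has the same rank as $H_0$.

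Given $x\in X$, let $s^*$ be a conjugate of $s$ over $B$ which is independent of $x$ over $B$. Since $xs^*\in X^2$, Lemma~\ref{lem:cover} gives
\[
\SU(xH/B)\le r+k-\SU(s^*/B)\le k+c+\delta+10d^2\le42L\le100\,k^\kappa .\qedhere
\]
\end{proof}

\section{Fields}

In an algebraically closed field the rank is the transcendence degree, and hyperdefinable subgroups of an algebraic group are closed. So Theorem~\ref{thm:main} reads as follows. If $X$ is a symmetric constructible subset of any algebraic group and $\dim X^2\le\dim X+k$, then there is a closed subgroup $H$ with
\[
\dim H\le\dim X+8k\qquad\text{and}\qquad\dim(XH/H)\le100\,k^{3/2}.
\]
Pseudofinite fields give a counting version, whose exponents are independent of the size of the matrices.

\begin{cor}
Fix $n,k\in\mathbb N$ and a formula $\varphi(x,y)$ in the language of rings. There is a constant $C$ with the following property. If an instance of $\varphi$ defines a non-empty symmetric set $X\subseteq\mathrm{GL}_n(\mathbb F_q)$ with $|X^2|\le q^k|X|$, then $X$ is covered by $Cq^{100k^{3/2}}$ left cosets of a subgroup of order at most $Cq^{8k}|X|$.
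\end{cor}

\begin{proof}
Otherwise there are counterexamples with $C\to\infty$, and hence $q\to\infty$. Their ultraproduct lives in a pseudofinite field, whose theory is supersimple. By \cite{cdm}, a definable set of rank $j$ has between two positive constant multiples of $q^j$ points in almost all factors, and the rank is definable in families. In particular $\SU(X^2)\le\SU(X)+k$.

Take $H$ from Theorem~\ref{thm:main}. In a supersimple theory a type-definable subgroup is an intersection of definable ones \cite[Section 5.5]{wa00}, so $H$ lies in a definable subgroup $H_1$ of the same rank. Then $\SU(XH_1)\le\SU(H_1)+100k^{3/2}$. By definability of rank, we can find such an $H_1$ with parameters in the ultraproduct. Counting the points of $H_1$ and $XH_1$ contradicts the choice of the counterexamples.
\end{proof}

Ben Yaacov and Wagner \cite{bw} consider subfields which are commensurable in the sense of finite degree. Section~\ref{sec:ck} gives the corresponding statements for finite transcendence degree, with no separability assumption. We use the following observation: if $M\subseteq K^{\mathrm{alg}}$ is a subfield invariant under $\mathrm{Aut}(K^{\mathrm{alg}}/K)$, then $M$ is algebraic over $M\cap K$. Indeed, the minimal polynomial over $K$ of an element of $M$ has all its roots, and hence all its coefficients, in $M$.

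\begin{thm}
Let $\Gamma$ be a group of automorphisms of a field $K$. Let $\fF$ be a non-empty $\Gamma$-invariant family of subfields with $\trdeg(FF'/F)\le k$ for all $F,F'\in\fF$. Then there is a $\Gamma$-invariant subfield $N$ such that $\trdeg(FN/N)\le2k$ and $\trdeg(FN/F)$ is finite and bounded independently of $F\in\fF$.
\end{thm}

\begin{proof}
Theorem~\ref{thm:family} gives an algebraically closed $M\subseteq K^{\mathrm{alg}}$ satisfying these bounds. It is invariant under all extensions to $K^{\mathrm{alg}}$ of elements of $\Gamma$, including those of the identity. Take $N=M\cap K$.
\end{proof}

For an algebraic family both bounds become explicit.

\begin{thm}
Let $U$ and $V$ be irreducible varieties over an algebraically closed field $K$, and let $(f_b)_{b\in V}$ be a family of rational maps on $U$, given by a rational map on $V\times U$. Let $u\in U$ and $b,b'\in V$ be independent generic points, and suppose that $f_{b'}(u)$ has transcendence degree at most $k$ over $K(b,b',f_b(u))$. Then there is a rational map $f$ on $U$, defined over $K$, with
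\[
\trdeg\bigl(f_b(u)/K(b,f(u))\bigr)\le k\qquad\text{and}\qquad
\trdeg\bigl(f(u)/K(b,f_b(u))\bigr)\le k(k+1)/2 .
\]
\end{thm}

\begin{proof}
Over $K$, the tuple $v=(b,f_b(u))$ is $k$-close-knit over $u$. Let $e$ be the element constructed in the proof of Theorem~\ref{thm:type}. Since the type of $v$ over $u$ is stationary, every automorphism of $K(u)^{\mathrm{alg}}$ over $K(u)$ extends to one fixing the Morley sequence used there. So it preserves $K(e)^{\mathrm{alg}}$. By the observation above, $e$ is interalgebraic over $K$ with a tuple $f(u)$ from $K(u)$. The two bounds are now those of Theorem~\ref{thm:type}.
\end{proof}

We have not obtained a linear bound in Theorem~\ref{thm:main}, which would be the exact analogue of Marton's conjecture, and we know no example which excludes one. Our proofs also use canonical bases and the integrality of the rank. They therefore extend the Stabilizer Theorem of simple theories, but do not contain Hrushovski's theorem for arbitrary S1 ideals.

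\end{document}
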